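# The endpoint blow-up criterion for the three-dimensional Hall-MHD system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a classical solution of the viscous, resistive Hall-MHD system on $\mathbb R^3$ cannot blow up while $u$ and $\nabla B$ remain bounded in $L^3$. No smallness is assumed. This is the endpoint missing from the criterion of Chae and Lee. More generally, $L^3$ can be replaced by any critical Besov space $\dot B^{3/p-1}_{p,q}$ with $3<p<\infty$ and $q<\infty$. The proof uses the dispersion of whistler waves to bound the magnetic field, together with a new backward uniqueness theorem for electron MHD in exterior domains.

## 1. Introduction

Consider the Hall-MHD system on $\mathbb R^3$:

$$
\begin{aligned}
&\partial_tu-\Delta u+\nabla\cdot(u\otimes u-B\otimes B)+\nabla\pi=0,\\
&\partial_tB-\Delta B+\nabla\times((\nabla\times B)\times B)=\nabla\times(u\times B),\qquad \nabla\cdot u=\nabla\cdot B=0 .
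\end{aligned}\tag{1.1}
$$

The equation for $B$ with $u=0$ is called electron MHD. A *classical solution* on $[0,T)$, $T<\infty$, is a solution in $C([0,T);H^m)$ for an integer $m\ge3$. By the local theory of Chae, Degond and Liu [2], it extends beyond $T$ if its $H^m$ norm stays bounded.

### Known results

Chae and Lee [3, Theorem 1] proved that the solution extends if

$$
u\in L^s(0,T;L^r),\quad \nabla B\in L^\gamma(0,T;L^\beta),\qquad \frac3r+\frac2s\le1,\quad \frac3\beta+\frac2\gamma\le1, \tag{1.2}
$$

with $r,\beta\in(3,\infty]$. They also treated $u,\nabla B\in L^2(0,T;BMO)$.

Dai [6] weakened these conditions to a time-integrability condition on the low modes. Dai and Oh [7] proved a Beale–Kato–Majda criterion, which requires $\nabla\times u$ and $\nabla(u-\nabla\times B)$ to lie in $L^1_tL^\infty_x$. Their paper also surveys other criteria. Danchin and Tan [8] obtained small-data results and continuation criteria in critical spaces. To my knowledge, no previous result covers $r=\beta=3$ in (1.2) without smallness, even for electron MHD.

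For the Navier–Stokes equations, the $L^\infty_tL^3_x$ endpoint is the theorem of Escauriaza, Seregin and Šverák [9]. Gallagher, Koch and Planchon [11] extended it to $\dot B^{3/p-1}_{p,q}$ with $p,q<\infty$. Mahalov, Nicolaenko and Shilkin [14] treated MHD without the Hall term.

### New results

**Theorem 1.** Let $(u,B)$ be a classical solution of (1.1) on $[0,T)$. Let $3<p<\infty$ and $1\le q<\infty$. If

$$
\sup_{0<t<T}\Big(\|u(t)\|_{\dot B^{3/p-1}_{p,q}}+\|\nabla B(t)\|_{\dot B^{3/p-1}_{p,q}}\Big)<\infty,
$$

then the solution extends beyond $T$. In particular, at a finite blow-up time $T^*$,

$$
\limsup_{t\nearrow T^*}\big(\|u(t)\|_{L^3}+\|\nabla\times B(t)\|_{L^3}\big)=\infty .
$$

The last assertion follows from the embedding $L^3\subset\dot B^{3/p-1}_{p,p}$. For $B=0$, Theorem 1 reduces to the criterion of [11] for $H^m$ data.

**Corollary.** The criterion (1.2) holds in the full range $r,\beta\in[3,\infty]$.

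The magnetic part of the argument gives a more precise statement.

**Theorem 2.** Let $(u,B)$ be a classical solution of (1.1) on $[0,T)$ with $u$ bounded, or let $B$ be a classical solution of electron MHD. Suppose that $\sup_{t<T}\|B(t)\|_{\dot B^{3/p}_{p,\infty}}<\infty$ for some $3<p<\infty$.

1. $B$ is bounded on $\mathbb R^3\times[0,T)$, and $B(t)$ converges in $L^2$ to a limit $B(T)$.
2. If the Littlewood–Paley blocks satisfy $\|\Delta_jB(T)\|_\infty\to0$ as $j\to\infty$, then the solution extends beyond $T$.

**Theorem 3 (backward uniqueness).** Let $c\in\mathbb R^3$ and $O=\{|x|>R_0\}\times(-T_0,0]$. Let $b\in L^2(O)$ be smooth and bounded together with each of its derivatives. If $c+b$ solves electron MHD in $O$ and $b(\cdot,0)=0$, then $b=0$ in $O$.

### Method

We follow the strategy of [9]: rescale at a possible singular point and apply backward uniqueness. The Hall term creates two obstacles.

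First, $\nabla B\in L^3$ does not bound $B$, and $B$ is a coefficient of the principal part. In Section 5 we show that a large field is nearly constant over many scales. The dispersion it generates then forces regularity. The dispersive nature of the Hall term is also central to the work of Jeong and Oh [12] on the non-resistive equation.

Second, the blow-up limit is a constant $c$, possibly nonzero, at the final time. The relevant operator is then $\partial_t-\Delta+(c\cdot\nabla)\nabla\times$, which is not a lower-order perturbation of the heat operator. In Section 6 we replace the Carleman inequalities of [9] by a subharmonicity argument for the complex Fourier transform.

## 2. Preliminaries

Classical solutions lie in every $H^k$ at positive times. After shifting the initial time, we assume this also at $t=0$. The energy identity bounds $\|u(t)\|_2+\|B(t)\|_2$. Unless called absolute, constants may depend on the given solution. The letter $\kappa$ denotes a small positive constant.

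We write $f_j=\Delta_jf=\psi_j*f$, $j\in\mathbb Z$, for the usual radial homogeneous Littlewood–Paley blocks. Thus $\|f\|_{\dot B^s_{p,q}}=\|(2^{js}\|f_j\|_p)_j\|_{\ell^q}$. We put $S_j=\sum_{k\le j}\Delta_k$, and $\tilde\Delta_j$ is a fattened block with $\tilde\Delta_j\Delta_j=\Delta_j$. The Leray projection is $\mathbb P$, and $\delta_yf(x)=f(x-y)-f(x)$. Balls are denoted by $D_\rho(x)$, and $Q_\rho(x,t)=D_\rho(x)\times(t-\rho^2,t]$.

For a measurable set $E\subset\mathbb R^3$, we have $\|f\|_{L^2(E)}\le|E|^{1/2}\|S_jf\|_\infty+\|f-S_jf\|_2$. Bernstein's inequality and optimization in $j$ give

$$
\int_E|f|^2\le C\|f\|_{\dot B^{1/2}_{2,\infty}}^2|E|^{1/3}. \tag{2.1}
$$

In particular, $\dot B^{1/2}_{2,\infty}\subset L^{3,\infty}$. Bernstein's inequality and interpolation also give

$$
L^2\cap\dot B^{3/p}_{p,\infty}\subset L^r\qquad(2\le r<\infty). \tag{2.2}
$$

We use the following special case of a theorem of Albritton and Barker [1, Theorem 4.1].

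**Theorem A.** Let $v$ be a bounded mild solution of the Navier–Stokes equations on $\mathbb R^3\times(-\infty,0]$, with $\sup_t\|v(t)\|_{L^{3,\infty}}<\infty$. If $\lambda v(\lambda\,\cdot,0)\to0$ in distributions as $\lambda\to\infty$, then $v=0$.

We write the magnetic equation as

$$
\partial_tB-\Delta B+\nabla\times(J\times B)=\nabla\times G,\qquad J=\nabla\times B,\qquad\nabla\cdot B=0. \tag{2.3}
$$

It is invariant under $(B,G)\mapsto(B,\lambda G)(\lambda x,\lambda^2t)$. If $B=c+b$ with $c$ constant, it becomes

$$
\partial_tb+\mathcal A_cb+\mathcal D(b\otimes b)=\nabla\times G,\qquad \mathcal A_c=-\Delta+(c\cdot\nabla)\nabla\times,\quad \mathcal D=\operatorname{curl}\operatorname{div}. \tag{2.4}
$$

The symbol of $\mathcal A_c$ is

$$
P(\zeta)v=(\zeta\cdot\zeta)v-(c\cdot\zeta)\,\zeta\times v ,
$$

where products of complex vectors are bilinear. For real $\xi$, the matrix $P(\xi)-|\xi|^2I$ is skew-Hermitian.

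The operator $v\mapsto-\Delta v+\nabla\times((\nabla\times v)\times B)$ equals $-\operatorname{div}(a(B)\nabla v)$, where $a$ is affine and $a(B)X:X=|X|^2$. Hence the classical interior Schauder and $L^p$ estimates for strongly parabolic systems apply; see [15].

A *weak solution* of (2.3) is a bounded distributional solution with $\nabla B$ square integrable on bounded sets. Define its excess by

$$
E(z,\rho)=\inf_{c\in\mathbb R^3}\Big(\frac1{|Q_\rho|}\iint_{Q_\rho(z)}|B-c|^2\Big)^{1/2}.
$$

If $|B|\le\Lambda$ and $\Lambda\ge2$, then

$$
E(0,1)\le C\Lambda\|\nabla B\|_{L^2(Q_1)}+C\|G\|_{L^\infty(Q_1)}. \tag{2.5}
$$

To see this, apply the spatial Poincaré inequality, and use (2.3) to estimate the time derivative of a smooth spatial average of $B$.

The next lemma is an excess-decay argument of the kind used by Chae and Wolf [4]. We need its threshold to be polynomial in $\Lambda$.

**Lemma 2.1.** There is an absolute integer $N_0$ with the following property. Let $\Lambda\ge2$, and let $B$ be a weak solution of (2.3) in $Q_1$ with

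$$
|B|\le\Lambda,\qquad E(0,1)+\|G\|_{L^\infty(Q_1)}\le\Lambda^{-N_0}.
$$

Then $|B(x,t)-B(y,s)|\le|x-y|^{1/2}+|t-s|^{1/4}$ in $Q_{1/2}$. If $G=0$, then $B$ is smooth in $Q_{1/4}$, and each derivative is bounded in terms of $\Lambda$.

*Proof.* All constants in this proof are absolute. Put $g=\|G\|_\infty$ and $e=E(0,1)+g$, and assume for now only that $e\le1$. Let $c$ be the mean of $B$ on $Q_1$, and let $b=B-c$.

Test (2.3) with $\varphi^2b$, where $\varphi$ is a cutoff. Since $(J\times B)\cdot J=0$, the norm of $b$ in $L^\infty_tL^2_x\cap L^2_tH^1_x$ on $Q_{3/4}$ is at most $C\Lambda e$. The same bound follows in $L^{10/3}(Q_{3/4})$. Hence

$$
\|b\otimes b\|_{L^2(Q_{3/4})}\le(2\Lambda)^{1/3}\|b\|_{L^{10/3}(Q_{3/4})}^{5/3}\le C\Lambda^2e^{5/3}.
$$

Let $w$ solve

$$
\partial_tw+\mathcal A_cw=-\mathcal D(1_{Q_{3/4}}b\otimes b)+\nabla\times(1_{Q_{3/4}}G)
$$

on $\mathbb R^3\times(-1,0)$, with zero initial data. Since $\|e^{-tP(\xi)}\|=e^{-t|\xi|^2}$, Plancherel's theorem and Young's inequality in time give $\|w\|_{L^2_{t,x}}\le C(\Lambda^2e^{5/3}+g)$.

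The difference $h=b-w$ solves $\partial_th+\mathcal A_ch=0$ in $Q_{3/4}$. Apply the local energy estimate successively to $h$ and its derivatives, after mollification. Each application costs a factor $C\Lambda$, so $|\nabla h|+|\partial_th|\le\Lambda^Ce$ in $Q_{1/2}$. Thus, for an absolute $N_1$,

$$
E(0,\theta)\le\Lambda^{N_1}\big[\theta e+\theta^{-5/2}(e^{5/3}+g)\big],\qquad0<\theta\le\tfrac12 . \tag{2.6}
$$

Choose $\theta$ with $\Lambda^{N_1}\theta^{1/2}=1/4$. Let $\delta=\Lambda^{-N_2}$, with $N_2$ so large that $10\Lambda^{N_1}\theta^{-3}\delta^{2/3}\le1$. For large $N_0$, we have $g\le\delta^{5/3}$ and $E(z,1/2)\le\delta$ for all $z\in Q_{1/2}$.

At radius $\theta^k/2$, the rescaled force is at most $(\delta\theta^{k/2})^{5/3}$. So (2.6) gives $E(z,\theta^k/2)\le\delta\theta^{k/2}$ by induction. Campanato's characterization bounds the Hölder seminorm by $C\theta^{-3}\delta$, which is at most $1$ for large $N_2$.

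If $G=0$, the coefficients $a(B)$ are now Hölder continuous. Repeated Schauder estimates prove the last assertion. ∎

## 3. The velocity is bounded

**Proposition 3.1.** Let $(u,B)$ be a classical solution with $B\in L^\infty(0,T;L^{12})$. Assume one of the following:

- (a) $u\in L^\infty(0,T;\dot B^{3/p-1}_{p,q})$, with $3<p<\infty$ and $q<\infty$;
- (b) $u\in L^s(0,T;L^r)$, with $3/r+2/s=1$ and $3<r\le\infty$.

Then $u$ is bounded on $\mathbb R^3\times[0,T)$.

*Proof.* **Step 1: in case (a), $u\in L^\infty(0,T;\dot B^{1/2}_{2,\infty})$.** Fix $t_1<T$ and put $a=\sup_{t\le t_1}\|u(t)\|_{\dot B^{1/2}_{2,\infty}}<\infty$. Define $\sigma\in(2,3)$ by $1/p+2/\sigma=1$. Interpolation between $L^2$ and $L^p$ gives

$$
\|u_k\|_\sigma\le Ca^\theta2^{k(1-3/\sigma)},\qquad\theta=\frac{p-3}{p-2}<1.
$$

For $j\ge0$, put $H=I-S_j$, $h=H^2u$ and $l=u-h$. Since $\int(u\cdot\nabla h)\cdot h=0$, summing geometric series gives

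$$
\Big|\int(u\cdot\nabla u)\cdot h\Big|\le\|\nabla l\|_p\|h\|_\sigma^2+\|l\|_p\|\nabla l\|_\sigma\|h\|_\sigma\le C2^ja^{2\theta}.
$$

Test the velocity equation with $h$. Since $B\otimes B\in L^\infty_tL^2_x$, we get

$$
\frac d{dt}\|Hu\|_2^2+\kappa4^j\|Hu\|_2^2\le C(1+2^ja^{2\theta}).
$$

Hence $2^j\|Hu\|_2^2\le C(1+a^{2\theta})$. The energy controls the low frequencies, so $a^2\le C(1+a^{2\theta})$. This bounds $a$ independently of $t_1$.

**Step 2: rescaling at a maximum, as in [13].** Suppose that $u$ is unbounded. For large $n$, let $t_n$ be the first time at which $\|u(t_n)\|_\infty=n$, and choose $x_n$ with $|u(x_n,t_n)|=n$. Then $t_n\to T$. Set

$$
v^n(x,t)=n^{-1}u(x_n+x/n,\ t_n+t/n^2),\qquad -n^2t_n\le t\le0.
$$

We have $|v^n|\le1=|v^n(0,0)|$. Each $v^n$ is a mild Navier–Stokes solution with a force $\nabla\cdot F^n$, where $\|F^n\|_{L^\infty_tL^6_x}\le Cn^{-3/2}$.

The kernel of $e^{t\Delta}\mathbb P\nabla\cdot$ has the form $t^{-2}K(x/\sqrt t)$, with $|\nabla^iK|\le C_i\langle x\rangle^{-4-i}$. Its $L^1$ and $L^{6/5}$ norms are $Ct^{-1/2}$ and $Ct^{-3/4}$. The mild formulation therefore gives uniform Hölder bounds for $v^n$, and the contribution of $F^n$ tends to zero on bounded time intervals. A subsequence converges locally uniformly to a bounded mild ancient solution $v$ of the unforced equations, with $|v(0,0)|=1$.

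In case (b), $\|v^n\|_{L^s(-1,0;L^r)}=\|u\|_{L^s(t_n-n^{-2},t_n;L^r)}\to0$. This is a contradiction.

In case (a), Step 1, scale invariance and Fatou's lemma give $v\in L^\infty_tL^{3,\infty}_x$ and $v(0)\in\dot B^{3/p-1}_{p,q}$. Thus the sequence $\epsilon_j=2^{-j}\|\Delta_jv(0)\|_\infty$ lies in $\ell^q$. For every test function $\varphi$,

$$
|\langle\lambda v(\lambda\,\cdot,0),\varphi\rangle|\le C_\varphi\sum_j\epsilon_j\min\{\lambda2^j,(\lambda2^j)^{-1}\}\to0\qquad(\lambda\to\infty).
$$

Theorem A gives $v=0$, again a contradiction. ∎

## 4. An $L^2$-based critical bound for the magnetic field

In Sections 4 and 5 we assume the hypotheses of Theorem 2 and put $G=u\times B$. For electron MHD, $u=G=0$. By embedding, we may assume $p>4$.

Applying $\Delta_j$ to (2.3) gives

$$
\partial_tB_j-\Delta B_j+\nabla\times(J_j\times B)=\nabla\times(G_j-\mathcal R_j),\qquad\mathcal R_j=\Delta_j(J\times B)-J_j\times B. \tag{4.1}
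$$

Fix $x$ and let $d(y)=\delta_yB(x)$. Then $\mathcal R_j(x)=-\int\psi_j\,(\nabla_y\times d)\times d\,dy$. Since $d$ is divergence free,

$$
(\nabla\times d)\times d=\nabla\cdot(d\otimes d)-\tfrac12\nabla|d|^2.
$$

Integration by parts yields a commutator bound of Constantin–E–Titi type [5]:

$$
|\mathcal R_j(x)|\le C\int|\nabla\psi_j(y)|\,|\delta_yB(x)|^2dy. \tag{4.2}
$$

**Lemma 4.1.** For all $j\in\mathbb Z$ and $t<T$,

$$
\|B_j\|_2\le C2^{-3j/2},\qquad\|\mathcal R_j\|_2\le C2^{-j/2},\qquad\|G_j\|_2\le C\min\{1,2^{-3j/4}\}. \tag{4.3}
$$

Consequently, for every measurable set $E$,

$$
\int_E|\nabla B(t)|^2\le C|E|^{1/3}. \tag{4.4}
$$

*Proof.* We repeatedly use that $\|f_j\|_r\le A2^{-3j/4}$ for all $j$ is equivalent, up to constants, to $\|\delta_yf\|_r\le A|y|^{3/4}$ for all $y$.

By (2.2) and the boundedness of $u$, both $u$ and $B$ lie in $L^\infty_tL^r_x$ for $2\le r<\infty$. Duhamel's formula for $u$ gives $\|u_j\|_4\le C\min\{1,2^{-j}\}$. Hence $\|\delta_yu\|_4\le C|y|^{3/4}$.

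Fix $t_1<T$ and put $a=1+\sup_{t\le t_1}\|B(t)\|_{\dot B^{3/2}_{2,\infty}}$. Interpolation with the energy bound gives $\|B_j\|_2\le Ca^{1/2}2^{-3j/4}$. Therefore

$$
\|\delta_yG\|_2\le\|\delta_yu\|_4\|B\|_4+\|u\|_\infty\|\delta_yB\|_2\le Ca^{1/2}|y|^{3/4},
$$

so $\|G_j\|_2\le Ca^{1/2}2^{-3j/4}$. Also $\|G\|_2\le C$.

Interpolation with the hypothesis on $B$ gives $\|B_j\|_4\le Ca^\theta2^{-3j/4}$, where $\frac14=\frac\theta2+\frac{1-\theta}p$. Here $\theta<1/2$ because $p<\infty$. By (4.2), $\|\mathcal R_j\|_2\le Ca^{2\theta}2^{-j/2}$.

Test (4.1) with $B_j$. The term containing $J_j\times B$ vanishes, so for $j\ge0$,

$$
\frac d{dt}\|B_j\|_2^2+\kappa4^j\|B_j\|_2^2\le C2^{-j}(a^{4\theta}+a).
$$

Together with the energy bound for $j<0$, this gives $a^2\le C(1+a^{4\theta}+a)$. Hence $a$ is bounded independently of $t_1$, which proves (4.3). Estimate (4.4) follows from (2.1). ∎

## 5. The magnetic field is bounded

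**Proposition 5.1.** Under the hypotheses of Theorem 2, $B$ is bounded on $\mathbb R^3\times[0,T)$.

*Proof.* Let $\phi\ge0$ be a mollifier supported in $D_{1/4}$, and put $m_\rho=\rho^{-3}\phi(\cdot/\rho)*B$. By (4.4) and Poincaré's inequality,

$$
\frac1{|D_\rho|}\int_{D_\rho(x)}|B-m_\rho(x)|^2\le C,\qquad|\nabla m_\rho|\le\frac C\rho,\qquad|m_\rho-m_{\rho'}|\le C\Big(1+\Big|\log\frac\rho{\rho'}\Big|\Big). \tag{5.1}
$$

Suppose that $B$ is unbounded. For large $\Lambda$, let $t_0\ge T/2$ be the first time at which $\|B(t_0)\|_\infty=2\Lambda$. Choose $x_0$ where this maximum is attained. The energy bounds $m_1$, so there is $r\in(0,1)$ with $|m_r(x_0,t_0)|=\Lambda$. By (5.1),

$$
r\le Ce^{-\Lambda/C}.
$$

Replace $(B,G)$ by $(B,rG)(x_0+rx,t_0+r^2t)$. The new pair solves (2.3) for $-t_0r^{-2}\le t\le0$ and satisfies (5.1). With $c=m_1(0,0)$, we have

$$
\begin{gathered}
|B|\le2\Lambda=|B(0,0)|,\qquad|c|=\Lambda,\qquad2^{3j/2}\|B_j\|_2+\|B_j\|_\infty\le C,\\
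\|G\|_\infty\le Cr\Lambda,\qquad\|G_j\|_2\le Cr^{1/4}2^{-3j/4}.
\end{gathered}\tag{5.2}
$$

Put $b=B-c$ and

$$
L=\Lambda^{64(N_0+2)}.
$$

Constants below do not depend on $\Lambda$. For large $\Lambda$, the number $r$ is smaller than any fixed negative power of $L$.

**Step 1: the field is nearly constant.** We claim that

$$
\frac1{|D_\rho|}\int_{D_\rho(x)}|b(t)|^2\le C\log^2\Lambda\quad\text{if }|x|\le L^4,\ \ -L^3\le t\le0,\ \ L^{-1}\le\rho\le L^2. \tag{5.3}
$$

At the scale $\rho_*=L^4$, the equation gives

$$
|\partial_tm_{\rho_*}|\le C(\Lambda^2\rho_*^{-2}+\|G\|_\infty\rho_*^{-1})\le CL^{-4}.
$$

Also $|\nabla m_{\rho_*}|\le CL^{-4}$. Thus $|m_{\rho_*}(x,t)-m_{\rho_*}(0,0)|\le C$. By (5.1), passing from $\rho_*$ to the scales $\rho$ and $1$ costs $C\log\Lambda$. This proves (5.3).

**Step 2: dispersion.** For $2^{|k|}\le L$, set $d_k(t)=\sup_{|x|\le L^2}|B_k(x,t)|$. We claim that

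$$
\frac1{|I|}\int_Id_k^2\,dt\le C\Lambda^{-1/10}\quad\text{for all intervals }I\subset[-L^3,0]\text{ with }|I|\ge4^{-k}\Lambda^{-4/5}. \tag{5.4}
$$

By covering, it suffices to treat $|I|=4^{-k}\Lambda^{-4/5}$. By (2.4),

$$
\partial_tB_k+(c\cdot\nabla)\nabla\times B_k=f:=\Delta B_k-\Delta_k\mathcal D(b\otimes b)+\nabla\times G_k .
$$

We have $|f|\le C4^k\Lambda^2$ everywhere. Moreover,

$$
|\Delta_k\mathcal D(b\otimes b)(x)|\le C4^k\sum_{l\ge0}\frac{4^{-l}}{|D_{2^{l-k}}|}\int_{D_{2^{l-k}}(x)}|b|^2 .
$$

Use (5.3) when $2^l\le\Lambda$, and $|b|\le3\Lambda$ otherwise. This gives $|f|\le C4^k\log^2\Lambda$ for $|x|\le L^4$ and $t\in I$.

Let $U(t)=\exp(-t(c\cdot\nabla)\nabla\times)$, a unitary group on $L^2$, and let $W(t)=U(t)\tilde\Delta_k\mathbb P$. The symbol of $U(t)\mathbb P$ is $\sum_\pm e^{\pm it(c\cdot\xi)|\xi|}\Pi_\pm(\xi)$. The projections $\Pi_\pm$ are smooth away from the origin and homogeneous of degree zero. The kernel of $W(t)$ is therefore $2^{3k}K(4^k\Lambda t,2^kx)$, where

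$$
\int\langle x\rangle|K(s,x)|\,dx\le C\langle s\rangle^3,\qquad\|K(s,\cdot)\|_\infty\le C|s|^{-1/2}. \tag{5.5}
$$

The first bound follows from the $H^3$ norm of the symbol. For the second, use polar coordinates $\xi=\varrho\omega$. Van der Corput's lemma bounds the radial integral by $C|s\,\omega\cdot c/\Lambda|^{-1/2}$, which is integrable over the sphere.

The same dispersive bound holds for $W(t)W(t')^*=U(t-t')\tilde\Delta_k^2\mathbb P$. Let $t_1$ be the left endpoint of $I$. The $TT^*$ argument and Schur's test give

$$
\int_I\|W(t-t_1)B_k(t_1)\|_\infty^2dt\le C2^{3k}\|B_k(t_1)\|_2^2\int_0^{|I|}(4^k\Lambda t)^{-1/2}dt\le C|I|\Lambda^{-1/10}.
$$

For $|x|\le L^2$ and $t\in I$, the first bound in (5.5) gives

$$
\Big|\int_{t_1}^tW(t-t')f(t')(x)\,dt'\Big|\le C|I|\Lambda^{3/5}4^k\Big(\log^2\Lambda+\frac{\Lambda^2}{2^kL^4}\Big)\le C\Lambda^{-1/5}\log^2\Lambda .
$$

Duhamel's formula now proves (5.4).

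**Step 3: a weighted energy estimate.** Let

$$
\chi(x)=\langle x/L\rangle^{-1},\qquad\alpha_k(t)=2^{3k/2}\|\chi B_k(t)\|_2\le C.
$$

We have $|\nabla\chi|\le\chi/L$ and $\chi(x)\le2\langle y/L\rangle\chi(x-y)$. Hence the direct and reverse Bernstein inequalities hold uniformly with the weights $\chi$ and $\chi^{1/2}$ at frequencies $2^k\ge1/L$.

Let $2^{|j|}\le L^{1/4}$. Test (4.1) with $\chi^2B_j$. The Hall term contributes only when the curl falls on $\chi^2$. Thus

$$
\frac d{dt}\|\chi B_j\|_2^2+\|\chi\nabla B_j\|_2^2\le C\big(\|\chi\mathcal R_j\|_2^2+\|G_j\|_2^2+\Lambda^2L^{-2}\|\chi B_j\|_2^2\big). \tag{5.6}
$$

Put $\beta_k=2^{3k}\int\chi^2|B_k|^4$ if $2^{|k|}\le L$, and $\beta_k=1$ otherwise. In the first case, splitting the integral at $|x|=L^2$ gives

$$
\beta_k\le\alpha_k^2d_k^2+CL^{-2}.
$$

Use weighted Bernstein inequalities in the first case and (5.2) in the second. For every $k$, we obtain

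$$
\begin{aligned}
\|\chi^{1/2}\delta_yB_k\|_4&\le C\langle y/L\rangle^{1/2}\min\{1,2^k|y|\}\,2^{-3k/4}\beta_k^{1/4}\\
&\le C\langle2^jy\rangle^{3/2}\,2^{-3j/4}\,2^{-|j-k|/4}\beta_k^{1/4}.
\end{aligned}
$$

By (4.2) and Hölder's inequality, $2^j\|\chi\mathcal R_j\|_2^2\le C\sum_k2^{-|j-k|/4}\beta_k$.

The last term of (5.6) can be absorbed, because $4^j\ge L^{-1/2}$ and $\Lambda^2L^{-2}\le L^{-1}$. We conclude that

$$
\frac d{dt}\alpha_j^2+(\kappa4^j+L^{-1})\alpha_j^2\le C4^j\Big(\sum_{2^{|k|}\le L}2^{-|j-k|/4}\alpha_k^2d_k^2+L^{-3/16}\Big). \tag{5.7}
$$

**Step 4: absorption.** Define the finite quantity

$$
X=\sup\big\{2^{-|j|/8}e^{t/L}\alpha_j(t)^2:\ j\in\mathbb Z,\ -L^2\le t\le0\big\}.
$$

Indices with $2^{|j|}>L^{1/4}$ contribute at most $CL^{-1/32}$. For the other indices, integrate (5.7) from time $-L^2$:

$$
2^{-|j|/8}e^{t/L}\alpha_j(t)^2\le Ce^{-L}+CL^{-3/16}+CX\sum_{2^{|k|}\le L}2^{-|j-k|/8}\int_{-L^2}^t4^je^{-\kappa4^j(t-s)}d_k(s)^2ds .
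$$

If $2^{j-k}\le\Lambda^{2/5}$, apply (5.4) on consecutive intervals of length $4^{-j}$. The integral is then at most $C\Lambda^{-1/10}$. For the remaining $k$, the integral is at most $C$, and the weights $2^{-|j-k|/8}$ sum to at most $C\Lambda^{-1/20}$. Hence

$$
X\le CL^{-1/32}+C\Lambda^{-1/20}X.
$$

For large $\Lambda$, this gives $X\le CL^{-1/32}$.

For $-1\le t\le0$, Bernstein's inequalities now yield

$$
\|\nabla B(t)\|_{L^2(D_1)}\le C\sum_{2^j\ge1/L}\min\{2^j,2^{-j/2}\}\alpha_j(t)+\frac CL\le CL^{-1/64}=C\Lambda^{-N_0-2}.
$$

By (2.5), $E(0,1)+\|G\|_\infty\le C\Lambda^{-N_0-1}\le(2\Lambda)^{-N_0}$ for large $\Lambda$. Lemma 2.1 gives $|B(0,0)-c|\le1$. This contradicts $|B(0,0)|=2\Lambda$ and $|c|=\Lambda$. ∎

## 6. Backward uniqueness

In this section $b$ is divergence free and solves

$$
\partial_tb+\mathcal A_cb+\mathcal D(b\otimes b)=0. \tag{6.1}
$$

### 6.1 Analyticity and Gaussian decay

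**Lemma 6.1.**

(a) If $b$ is a smooth solution in $Q_\rho(x_0,t_0)$, then $b(\cdot,t_0)$ is real analytic near $x_0$.

(b) Under the hypotheses of Theorem 3, there are $R_1>R_0$, $T_1\in(0,1]$ and $\gamma>0$ such that

$$
\sum_{i\le4}|\nabla^ib(x,t)|\le Ce^{-\gamma(|x|-R_1)^2/|t|}\qquad(|x|\ge R_1,\ -T_1\le t<0).
$$

Part (a) is classical [10]. We prove both parts by the same nested-domain argument.

*Proof.* With $B=c+b$, consider the linearized operator

$$
\mathcal Lv=\partial_tv-\Delta v+\nabla\times\big((\nabla\times v)\times B+(\nabla\times B)\times v\big).
$$

It is strongly parabolic and has smooth bounded coefficients. For every space-time multi-index $\alpha\ne0$,

$$
\mathcal L\partial^\alpha b=-\sum_{0<\beta<\alpha}\binom\alpha\beta\mathcal D(\partial^\beta b\otimes\partial^{\alpha-\beta}b).
$$

Let $\|v\|_{W(\Omega)}$ be the sum of the $L^6(\Omega)$ norms of $v$, $\nabla v$, $\nabla^2v$ and $\partial_tv$. On the product domains used below, this norm controls $\|v\|_\infty+\|\nabla v\|_\infty$ with a uniform constant. Hence $\|\mathcal D(v\otimes v')\|_6\le C\|v\|_W\|v'\|_W$.

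If $\delta\le1$ and $Q_\delta(z)\subset\Omega$ for all $z\in\Omega'$, the interior $L^6$ estimate, scaling and a covering give

$$
\|v\|_{W(\Omega')}\le C\big(\|\mathcal Lv\|_{L^6(\Omega)}+\delta^{-2}\|v\|_{L^6(\Omega)}\big). \tag{6.2}
$$

In each part we construct a nonnegative sequence satisfying

$$
M_k\le C\Big(M_{k-1}+M_{k-2}+\sum_{0<i<k}M_iM_{k-i}\Big),\qquad k\ge2. \tag{6.3}
$$

Such a sequence obeys $M_k\le K^{k+1}$, where $K\ge1$ depends only on $C$ and on bounds for $M_0,M_1$. Indeed, for $k\geq 1$ it is dominated by the Taylor coefficients of the analytic solution of

$$
y=M_1z+C\big(M_0z^2+(z+z^2)y+y^2\big),\qquad y(0)=0.
$$

(a) Rescale so that $b$ is smooth on $\overline{Q_1}$. Set

$$
M_k=\frac1{k!}\sup_{1/2\le\rho<1}(1-\rho)^k\max_{|\alpha|=k}\|\partial_x^\alpha b\|_{W(Q_\rho)}.
$$

Apply (6.2) with $\Omega'=Q_\rho$, $\delta=(1-\rho)/k$ and $\Omega=Q_{\rho+\delta}$. The $L^6$ norm of a derivative of order $k$ is bounded by the $W$ norm of one of order $k-2$. Since $(1-1/k)^{-k}\le4$, we obtain (6.3). This proves analyticity.

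(b) By (6.1), all derivatives of $b$ vanish at $t=0$. Extension by zero to $t>0$ therefore gives a smooth solution. Put $\rho_0=R_0+1$. Interpolating between $b\in L^2$ and the uniform derivative bounds shows that every derivative of $b$ lies in $L^6(\{|x|>\rho_0\}\times(-T_0/2,\infty))$.

For $0<\sigma\le\min\{1,T_0/2\}$, set

$$
\Omega_{k,s}=\{|x|>\rho_0+2\sqrt{\sigma k}\}\times(-s,\infty),\qquad M_k=\frac1{k!}\sup_{0<s<\sigma}(\sigma-s)^k\|\partial_t^kb\|_{W(\Omega_{k,s})}.
$$

Apply (6.2) with $\Omega'=\Omega_{k,s}$, $\delta^2=(\sigma-s)/k$ and $\Omega=\Omega_{k-1,s+\delta^2}$. Since $\|\partial_t^kb\|_6\le\|\partial_t^{k-1}b\|_W$, we obtain (6.3). Its constant and the bounds on $M_0,M_1$ are independent of $\sigma$.

Taylor's formula at $t=0$ now gives

$$
|b(x,t)|\le C(2K|t|/\sigma)^k\qquad\text{in }\Omega_{k,\sigma/2}.
$$

For small $|t|$, choose $\sigma=4K|t|$. Then $|b(x,t)|\le C2^{-k}$ whenever $|x|>\rho_0+4\sqrt{K|t|k}$. This is the Gaussian bound for $b$. Interpolation on unit balls with the bounded higher derivatives gives the remaining bounds, with $R_1=\rho_0+1$ and a smaller $\gamma$. ∎

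### 6.2 Improving the Gaussian rate

Assume the hypotheses of Theorem 3. Let $w=\vartheta(x)b$, where $\vartheta$ is smooth, vanishes for $|x|\le R_1$, and equals $1$ for $|x|\ge R_2:=R_1+1$. Then

$$
\partial_tw+\mathcal A_cw=F:=-\mathcal D(w\otimes w)+g,\qquad w(\cdot,0)=0 .
$$

Both $g$ and $\nabla\cdot w$ are smooth and supported in $|x|\le R_2$. The transform $\hat w(\zeta,t)=\int e^{-i\zeta\cdot x}w\,dx$ is entire in $\zeta=\xi+i\eta$, and it satisfies $\partial_t\hat w+P(\zeta)\hat w=\hat F$.

For $k>0$, $R\ge R_2$ and $0<S\le T_1$, let $\mathbf H(k,R,S)$ be the statement

$$
\langle\xi\rangle^4|\hat w(\xi+i\eta,-s)|\le e^{ks\tau^2+R\tau}\qquad\text{for all }\xi\in\mathbb R^3,\ \ \tau\ge1,\ \ |\eta|\le\tau,\ \ 0\le s\le S.
$$

The left side is at most $C\|e^{\eta\cdot x}w(-s)\|_{W^{4,1}}$. By Lemma 6.1(b) and completion of the square, $\mathbf H(k_0,R,T_1)$ holds for some $k_0\ge1$ and some $R$. Our goal is to drive $k$ to zero while keeping $R$ bounded and $S$ bounded below.

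Let $d\mu(y)=dy/(2\cosh(\pi y/2))$, a probability measure on $\mathbb R$. Define

$$
\Gamma(A,\lambda)=\inf_{\mathsf q}\int\min\{A,\ \mathsf q^-+\lambda\mathsf q^+\}\,d\mu .
$$

The infimum runs over monic real quadratic polynomials, and $\mathsf q^\pm=\max\{\pm\mathsf q,0\}$. The function $\Gamma$ is nondecreasing in both variables, and

$$
\Gamma(\lambda/8,\lambda)\ge\lambda/16\quad(0<\lambda\le1),\qquad\lim_{A\to\infty}\Gamma(A,A)=\infty. \tag{6.4}
$$

For the first assertion, the set $\{|\mathsf q|<1/8\}$ has length at most $1$, hence $\mu$-measure at most $1/2$.

For the second, take $A_n\to\infty$ and any monic quadratics $\mathsf q_n$. After passing to a subsequence, there are two cases. Either $\mathsf q_n$ converges to a monic quadratic, which is positive on a set of positive measure, or the coefficients are unbounded and $|\mathsf q_n|\to\infty$ almost everywhere. In both cases, Fatou's lemma shows that the integrals tend to infinity.

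**Lemma 6.2.** Suppose $\mathbf H(k,R,S)$ holds with $k\le k_0$. Let $0<\epsilon\le1/2$, $\lambda\ge k$ and $\tau_*\ge4$. Then $\mathbf H(k',R',S')$ holds with

$$
k'=k+\epsilon^2\Big[k-\Gamma\Big(\frac k{8\epsilon^2},\lambda\Big)\Big],\qquad S'=\frac S{1+\lambda},
$$

$$
R'=(1+\epsilon)(1+\tau_*^{-1})R+k\tau_*+C_*\tau_*^{-1/2}.
$$

The constant $C_*$ is independent of $k,R,S,\epsilon,\lambda,\tau_*$.

*Proof.* All constants in this proof have the same independence. Since $0\le\Gamma(A,\lambda)\le A$, we have $7k/8\le k'\le5k/4$.

Write $e^{\eta\cdot x}w\otimes w=(e^{\eta\cdot x/2}w)\otimes(e^{\eta\cdot x/2}w)$. Apply $\mathbf H$ at $\tau/2$, and use $\langle\cdot\rangle^{-4}*\langle\cdot\rangle^{-4}\le C\langle\cdot\rangle^{-4}$. For $\tau\ge2$, $|\eta|\le\tau$ and $s\le S$, we get

$$
|\hat F(\zeta,-s)|\le C\frac{\tau^2+|\xi|^2}{\langle\xi\rangle^4}e^{ks\tau^2/2+R\tau},\qquad|\zeta\cdot\hat w(\zeta,-s)|\le Ce^{R\tau}. \tag{6.5}
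$$

Here we also used the compact support of $g$ and $\nabla\cdot w$. The factor $1/2$ in the exponent is the gain from the quadratic nonlinearity.

From now on, let $\tau\ge4$, $|\eta|\le\tau$ and $0<s\le S'$.

**Step 1: high real frequencies.** Choose $C_1=C_1(c,k_0)$ with $C_1^2\ge2(1+k_0)$, and so large that the Hermitian part of $P(\zeta)$ is at least $|\xi|^2/2$ when $|\xi|\ge C_1\tau$. For such $\xi$, Duhamel's formula from time $-(1+\lambda)s$ gives

$$
\begin{aligned}
\langle\xi\rangle^4|\hat w(\zeta,-s)|&\le e^{R\tau}\Big(e^{k(1+\lambda)s\tau^2-\lambda s|\xi|^2/2}+C\int_s^{(1+\lambda)s}|\xi|^2e^{-(s'-s)|\xi|^2/2+ks'\tau^2/2}ds'\Big)\\
&\le Ce^{ks\tau^2/2+R\tau}.
\end{aligned}\tag{6.6}
$$

**Step 2: null components.** Now let $\xi$ be arbitrary. Let $n\in\mathbb C^3\setminus\{0\}$ satisfy $n\cdot n=n\cdot\zeta=0$. We claim that

$$
|n\cdot\hat w(\zeta,-s)|\le C|n|\tau^2e^{k's\tau^2+(1+\epsilon)R\tau}. \tag{6.7}
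$$

After normalization, $n=e_1+ie_2$ with real orthonormal vectors $e_1,e_2$. Let $\omega=e_1\times e_2$, so that $n\times\omega=in$. For $z\in\mathbb C$, put $\zeta_z=\zeta+z\omega$ and $\sigma_z=\zeta\cdot\omega+z$.

Since $n\cdot\zeta_z=0$, the vector $\zeta_z-\sigma_z\omega$ is a multiple of $n$. Consequently $\zeta_z\cdot\zeta_z=\sigma_z^2$ and $n\times\zeta_z=i\sigma_zn$. It follows that

$$
n\cdot P(\zeta_z)v=\mathsf p(z)\,n\cdot v,\qquad\mathsf p(z)=\sigma_z^2-i\sigma_z\,c\cdot\zeta_z .
$$

Thus $f(z,s)=n\cdot\hat w(\zeta_z,-s)$ solves the scalar equation

$$
-\partial_sf+\mathsf p(z)f=n\cdot\hat F(\zeta_z,-s),\qquad f(z,0)=0. \tag{6.8}
$$

The leading coefficient of the quadratic polynomial $\mathsf p$ is $1-ic\cdot\omega$, whose real part is $1$.

Set $\rho=\epsilon\tau$ and $\tau_\pm=(\tau^2+\rho^2\pm2\rho\,\eta\cdot\omega)^{1/2}$. Then

$$
|\eta\pm\rho\omega|\le\tau_\pm,\qquad\tau/2\le\tau_\pm\le(1+\epsilon)\tau,\qquad\tau_+^2+\tau_-^2=2(1+\epsilon^2)\tau^2 .
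$$

Fix a sign and consider the line $z=\rho y\pm i\rho$, $y\in\mathbb R$. On it,

$$
\operatorname{Re}\mathsf p(z)=k\tau_\pm^2+\rho^2\mathsf q(y)
$$

for a monic real quadratic $\mathsf q$.

If $\mathsf q(y)\le0$, integrate (6.8) from $0$ to $s$ and use (6.5). This gives

$$
|f(z,s)|\le C\tau^2e^{R\tau_\pm}\exp\big(s\max\{k\tau_\pm^2+\rho^2\mathsf q,\ k\tau_\pm^2/2\}\big).
$$

If $\mathsf q(y)>0$, integrate instead from $(1+\lambda)s$ to $s$, using $\mathbf H$ at the starting point. This gives

$$
|f(z,s)|\le C\tau^2e^{R\tau_\pm}\exp\big(s\max\{k\tau_\pm^2-\lambda\rho^2\mathsf q,\ k\tau_\pm^2/2\}\big).
$$

Since $k\tau_\pm^2/2\ge\rho^2k/(8\epsilon^2)$, both cases imply

$$
\log|f(z,s)|\le\log(C\tau^2)+(1+\epsilon)R\tau+sk\tau_\pm^2-s\rho^2\min\Big\{\frac k{8\epsilon^2},\ \mathsf q^-+\lambda\mathsf q^+\Big\}.
$$

The function $f(\cdot,s)$ is entire and bounded on the strip $|\operatorname{Im}z|\le\rho$. Subharmonicity and the Poisson formula for the strip give

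$$
\log|f(0,s)|\le\frac12\sum_\pm\int\log|f(\rho y\pm i\rho,s)|\,d\mu(y).
$$

The definitions of $\Gamma$ and $k'$ now yield (6.7).

**Step 3: recovering the vector.** Let $\sigma^2=\zeta\cdot\zeta$. For a unit vector $e$, put

$$
n_\pm=-\zeta\times(\zeta\times e)\pm i\sigma\,\zeta\times e.
$$

Direct calculation shows that $n_\pm\cdot n_\pm=n_\pm\cdot\zeta=0$, that $|n_\pm|\le C|\zeta|^2$, and that

$$
(\zeta\cdot\zeta)e=\tfrac12(n_++n_-)+(\zeta\cdot e)\zeta .
$$

By (6.7) and the second bound in (6.5),

$$
|\zeta\cdot\zeta|\,|\hat w(\zeta,-s)|\le C(1+|\zeta|^2)\tau^2e^{k's\tau^2+(1+\epsilon)R\tau}. \tag{6.9}
$$

For a monic polynomial $\mathsf m$, Jensen's formula shows that the mean of $\log|\mathsf m|$ on the unit circle is nonnegative. Hence $|h(0)|\le\max_{|z|=1}|\mathsf m(z)h(z)|$ for every entire function $h$.

Take a real unit vector $e$. Apply this inequality to the components of $\hat w(\zeta+ze,-s)$, with $\mathsf m(z)=(\zeta+ze)\cdot(\zeta+ze)$, and use (6.9) at $\tau+1$. For $|\xi|\le C_1\tau$, we obtain

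$$
\langle\xi\rangle^4|\hat w(\zeta,-s)|\le C\tau^8\exp\big(k's(\tau+1)^2+(1+\epsilon)R(\tau+1)\big). \tag{6.10}
$$

By (6.6), this also holds for $|\xi|\ge C_1\tau$.

If $\tau\ge\tau_*$, then $k's(2\tau+1)\le k\tau_*\tau$ and $\log(C\tau^8)\le C_*\tau_*^{-1/2}\tau$. So (6.10) gives the required bound. If $1\le\tau\le\tau_*$, the original hypothesis suffices, because $ks\tau^2\le k\tau_*\tau$. ∎

### 6.3 Proof of Theorem 3

By (6.4), we can choose $A\ge k_0$ with $\Gamma(A,A)\ge k_0+1$. While $2^{-10}\le k\le k_0$, apply Lemma 6.2 with

$$
\lambda=A,\qquad\epsilon^2=2^{-13}/A,\qquad\tau_*=4.
$$

Each application gives $k'\le k-\epsilon^2$. After finitely many steps, $k\le2^{-10}$.

From then on, use

$$
\lambda=k^{1/2},\qquad\epsilon=k^{1/4},\qquad\tau_*=k^{-1/2}.
$$

Now $k/(8\epsilon^2)=\lambda/8$, so (6.4) gives

$$
k'\le k+k^{3/2}-\frac k{16}\le\frac{31}{32}k,\qquad R'\le(1+Ck^{1/4})R,\qquad S'=\frac S{1+k^{1/2}} .
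$$

Under iteration, $k$ tends to zero geometrically. Therefore $R$ stays below some $R_\infty<\infty$, and $S$ stays above some $S_\infty>0$.

Passing to the limit and inverting the Fourier transform, we get

$$
e^{\eta\cdot x}|w(x,t)|\le Ce^{R_\infty|\eta|}\qquad(|\eta|\ge1,\ -S_\infty\le t\le0).
$$

Hence $b(x,t)=0$ for $|x|>R_\infty$ at these times. By Lemma 6.1(a), $b(\cdot,t)$ then vanishes on the whole connected set $\{|x|>R_0\}$.

Finally, let $t_*$ be the infimum of the times $t$ such that $b=0$ on $\{|x|>R_0\}\times[t,0]$. If $t_*>-T_0$, the same argument with final time $t_*$ gives a contradiction. Thus $b=0$ in $O$. ∎

## 7. Proofs of the continuation criteria

### Proof of Theorem 2

By Proposition 5.1, $|B|\le\Lambda$ for some $\Lambda\ge2$. In particular, $G$ is bounded. By (4.1) and (4.3),

$$
\|\partial_tB_j\|_2=\|\Delta B_j+\tilde\Delta_j\nabla\times(G_j-\mathcal R_j-J_j\times B)\|_2\le C2^{j/2}.
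$$

Therefore

$$
\|B(t)-B(s)\|_2\le C\sum_j\min\{|t-s|2^{j/2},2^{-3j/2}\}\le C|t-s|^{3/4}. \tag{7.1}
$$

This proves part 1. For part 2, assume that $\|\Delta_jB(T)\|_\infty\to0$.

**Step 1: the blow-up limit.** Fix $x_0$ and put

$$
B^i(x,t)=B(x_0+2^{-i}x,\ T+4^{-i}t).
$$

The bounds $|B|\le\Lambda$, (4.4) and (7.1) are invariant under this scaling. The rescaled forces tend to zero uniformly.

By the Rellich and Arzelà–Ascoli theorems, a subsequence converges in $C([-3,0];L^2_{\rm loc})$ to a weak solution $V$ of electron MHD satisfying the same three bounds. For each $j$,

$$
\|\Delta_jB^i(0)\|_\infty=\|\Delta_{j+i}B(T)\|_\infty\to0.
$$

Thus every block of the bounded function $V(0)$ vanishes, and $V(0)$ is a constant $c$. By (7.1), $b=V-c$ lies in $L^\infty(-3,0;L^2)$.

**Step 2: the limit is constant.** The excess of $V$ on $Q_1(x,t)$ tends to zero as $|x|\to\infty$, uniformly for $t\in[-2,0]$. By Lemma 2.1, $b$ is smooth with bounded derivatives on $\{|x|>R_0\}\times(-2,0]$ for some $R_0$. Theorem 3 shows that $b=0$ there.

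Fix $t\in(-1,0)$. Let $\Sigma$ be the set of points $x$ for which the excess of $V$ on $Q_\rho(x,t)$ exceeds $\Lambda^{-N_0}$ for every $\rho\le1$. Take distinct points $x_1,\dots,x_N\in\Sigma$, and choose $\rho$ so small that the balls $D_\rho(x_l)$ are disjoint. By (2.5) and (4.4),

$$
\kappa N\le\rho^{-3}\int_{t-\rho^2}^t\int_{\bigcup_lD_\rho(x_l)}|\nabla V|^2\le CN^{1/3},
$$

with $\kappa=\kappa(\Lambda)>0$. Hence $\Sigma$ is finite.

By Lemmas 2.1 and 6.1(a), $b(\cdot,t)$ is analytic on the connected open set $\mathbb R^3\setminus\Sigma$. It vanishes outside a ball, so it vanishes identically. Thus $V=c$ on $Q_1$.

**Step 3: Hölder continuity.** Along the subsequence, the excess of $B^i$ on $Q_1$ tends to zero. Lemma 2.1 shows that $B$ is Hölder continuous in a backward cylinder at $(x_0,T)$.

For large $|x_0|$, one fixed radius works. Indeed, choose $\rho<\sqrt T$ with $\rho\|G\|_\infty\le\Lambda^{-N_0}/2$. Since $B\in L^2(\mathbb R^3\times(0,T))$, we have $E((x_0,T),\rho)\to0$ as $|x_0|\to\infty$. A finite covering of the remaining compact set gives

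$$
\sup_{t<T}\|B(t)\|_{C^{1/2}}<\infty. \tag{7.2}
$$

**Step 4: continuation.** Let $Y=\|(u,B)\|_{H^m}$ and $Z=\|\nabla(u,B)\|_{H^m}$. In the $H^m$ energy estimate, the top-order Hall term vanishes because $(\partial^\alpha J\times B)\cdot\partial^\alpha J=0$. Since $u$ and $B$ are bounded, the usual product estimate gives

$$
\frac12\frac d{dt}Y^2+Z^2\le CYZ+CZ\sum_{1\le i\le l\le m}\big\||\nabla^iB|\,|\nabla^{l+1-i}B|\big\|_2 .
$$

Write $B=S_jB+h$. Products containing a factor $S_jB$ have norm at most $C_jY$. By the Gagliardo–Nirenberg inequality and (7.2), the others have norm at most

$$
C\|h\|_\infty\|\nabla^{l+1}h\|_2\le C2^{-j/2}Z.
$$

Fixing $j$ large gives $\frac d{dt}Y^2\le CY^2$. Hence $Y$ stays bounded and the solution extends. ∎

### Proof of Theorem 1

The hypothesis bounds $B$ in $L^\infty_t\dot B^{3/p}_{p,q}$. By (2.2), $B\in L^\infty_tL^{12}_x$, so Proposition 3.1(a) shows that $u$ is bounded. Thus Theorem 2 applies.

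By Fatou's lemma, $B(T)\in\dot B^{3/p}_{p,q}$. Since $q<\infty$,

$$
\|\Delta_jB(T)\|_\infty\le C2^{3j/p}\|\Delta_jB(T)\|_p\to0 .
$$

Part 2 of Theorem 2 completes the proof. ∎

### Proof of the Corollary

Since $T<\infty$, we may assume equality in both exponent conditions of (1.2). The case $r,\beta>3$ is [3, Theorem 1]. The case $r=\beta=3$ follows from Theorem 1.

If $r>3$ and $\beta=3$, repeat the proof of Theorem 1 using Proposition 3.1(b).

Finally, let $r=3$ and $\beta>3$. Test $\partial_tB-\Delta B=\nabla\times((u-J)\times B)$ with $|B|^{10}B$. With $f=|B|^6$, this gives

$$
\frac d{dt}\|f\|_2^2+\kappa\|\nabla f\|_2^2\le C\int|J|^2f^2+C\|u\|_3^2\|B\|_{36}^{12}.
$$

The first term on the right is at most $\kappa\|\nabla f\|_2^2+C\|\nabla B\|_\beta^\gamma\|f\|_2^2$. For the second, the Gagliardo–Nirenberg inequality gives

$$
\|B\|_{36}^{12}\le C\|B\|_{12}^{12-\sigma}\|\nabla B\|_\beta^\sigma,\qquad\sigma=\frac{8\gamma}{\gamma+8}<\gamma .
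$$

Therefore

$$
\frac d{dt}\|B\|_{12}^{12}\le C(1+\|\nabla B\|_\beta^\gamma)(1+\|B\|_{12}^{12}),
$$

and $B\in L^\infty(0,T;L^{12})$. Proposition 3.1(a) shows that $u$ is bounded. The criterion of Chae and Lee with $r=\infty$ now applies. ∎
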